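\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hth}{\hat\theta}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\title{Profile Maximum Likelihood Is Optimal for Convex Properties\\ Beyond the $n^{-1/3}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Profile maximum likelihood (PML) turns $n$ samples into one distribution that can be plugged into any symmetric property. The general guarantees for this estimator stop at accuracy $\epsilon\approx n^{-1/3}$, whereas estimators built for a single property work down to $n^{-1/2}$. Han \cite{Han21} showed that PML is suboptimal below $n^{-1/3}$ for some Lipschitz properties, and asked what happens for specific ones. The question remained open even for entropy.

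We show that convex properties have no such barrier. On a domain of size $k$, PML matches the best estimator of \emph{every} convex Lipschitz additive property, up to constant factors in sample size and accuracy, whenever $\epsilon\ge k^{\alpha}/\sqrt n$ for an arbitrarily small constant $\alpha>0$. For entropy and distance to uniformity we prove that PML is sample optimal at \emph{every} accuracy, which confirms a conjecture of Acharya et al.\ \cite{ADOS17} for these two properties. We also give a polynomial time plug-in estimator with the same guarantees. The main tool is a local law: in every short window of frequencies, the PML distribution reproduces the observed profile up to $\mathrm{polylog}(k)$ times the sampling noise of that window.
\end{abstract}

\section{Introduction}
Entropy, support size, support coverage and distance to uniformity depend only on the multiset of probabilities of a distribution. Sample optimal estimators for these symmetric properties were first found one property at a time, for example in \cite{VV11a,VV11b,JVHW15,WY16,JHW18}. A universal estimator would replace them all. It would compute one distribution from the sample, and every property would be evaluated on that distribution.

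The natural candidate is the \emph{profile maximum likelihood} (PML) distribution of Orlitsky et al.\ \cite{OSVZ04}, which maximizes the probability of the observed multiset of frequencies. Acharya et al.\ \cite{ADOS17} proved that it is sample optimal for the four properties above at moderate accuracy, and conjectured that this holds at every accuracy. Charikar, Shiragur and Sidford \cite{CSS19a} made the approach efficient for accuracy $\epsilon\ge n^{-0.166}$. Later work moved both the statistical and the computational threshold to $n^{-1/3}$ \cite{HS21,CJSS22}. Han \cite{Han21} proved that this threshold cannot be improved for the class of all Lipschitz properties, and posed the analysis of PML for specific properties as an open question.

All four standard properties are convex or concave, and we show that this structure removes the obstruction. For each convex Lipschitz additive property, PML competes with the best estimator for that property down to accuracy $k^{\alpha}/\sqrt n$. The theorem assumes nothing about the form or the concentration of the competing estimator. For entropy and distance to uniformity we obtain the minimax rate for all $n$ and $k$. The conditions that we prove for PML are linear in the histogram of probabilities, so they also yield an efficient estimator.

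\subsection{Overview of approach}
Earlier analyses take a union bound over profiles, or over a cover of all distributions. The profile has up to about $n^{1/3}$ nearly independent windows of frequencies, so such a bound costs $\exp(n^{1/3})$. We work in one window at a time. The difficulty is that the likelihood is a permanent, which does not factor over windows.

We first match the observed frequencies to the entries of the PML distribution at random, according to the posterior. Optimality forces the frequency matched to each entry to have Poisson tails, so the matching is local. Within a window the likelihood matrix has polylogarithmic approximate rank. An upper bound on permanents then shows that the entries in the window nearly maximize an ordinary Poisson mixture likelihood (Section~\ref{sec:post}).

Next we compare PML with the distribution obtained by moving halfway towards the truth inside the window. The gain is the discrepancy in the interior of the window. We bound the loss at the boundary by the discrepancy near the boundary. Hence a large discrepancy must grow geometrically as the window expands, and this is impossible (Section~\ref{sec:local}).

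Every convex function is a mixture of hinges $(x-t)_+$, up to an affine term. We deduce from the local law that PML reproduces every hinge statistic of the sample (Section~\ref{sec:hinge}). Finally, the plug-in error of any distribution that does so is governed by local polynomial approximation, and the same quantity bounds the error of every estimator from below (Section~\ref{sec:prop}).

\subsection{Related work}
The competitive bound of \cite{ADOS17} multiplies the failure probability of any estimator by $\exp(3\sqrt n)$. Han and Shiragur \cite{HS21} reduced this factor to essentially $\exp(n^{1/3+c})$. Hao and Orlitsky \cite{HO19a}, building on \cite{VV11b}, proved the earlier result closest in form to Theorem~\ref{thm:univ}. They showed that PML competes with the best estimator of each property in a broad additive class, for $\epsilon\ge n^{-c}$ with a small constant $c$. For support size, optimality at every accuracy is proved in \cite{CSS19b}. Higher accuracies for other properties have been reached by variants of PML, or of the mixture likelihood, that are tailored to the property \cite{CSS19b,HO19a,MY25}. Efficient approximations to PML appear in \cite{CSS19a,ACSS21,CJSS22}, and plug-in estimators based on linear programming in \cite{VV11a,HJW18}.

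Several of our tools come from elsewhere. Low rank was used to analyze PML in \cite{ACSS21}. Our permanent bound adapts the Gaussian representation used for positive semidefinite matrices in \cite{AGOS17,HN24}. The covering argument is standard for global Hellinger bounds on mixture likelihoods \cite{Zha09}, and the iteration that localizes it is Widman's hole-filling device \cite{Wid71}. Polynomial estimators and the dual moment matching bounds are developed in \cite{CL11,JVHW15,WY16,HO19b}.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:structure} proves the structural theorem for PML and gives the algorithm. Section~\ref{sec:prop} derives the guarantees for property estimation. Supporting lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
Let $k\ge2$, let $\Delta_k$ be the set of distributions on $[k]$, and let $\N=\{0,1,\dots\}$. We draw $n$ independent samples from $p\in\Delta_k$ and write $X_i$ for the frequency of symbol $i$.

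\begin{defn}[Profile and PML]
The \emph{profile} is the function $\phi(x)=|\{i:X_i=x\}|$ on $\N$. Let $\bbP(q,\phi)$ be the probability that $n$ samples from $q$ have profile $\phi$. A \emph{PML distribution} is any maximizer $\hat p$ of $\bbP(q,\phi)$ over $q\in\Delta_k$.
\end{defn}

\begin{defn}[Additive property]
An \emph{additive property} is a map $F(p)=\sum_i f(p_i)$. Its \emph{optimal accuracy} $\epsilon^*_F(n)$ is the infimum of all $\epsilon$ such that some estimator using $n$ samples is within $\epsilon$ of $F(p)$ with probability at least $2/3$, for every $p\in\Delta_k$. We call $F$ \emph{regular} if $f$ is a difference of convex Lipschitz functions on $[0,1]$. Then $f''$ is a finite signed measure on $(0,1)$, and $V(f)$ denotes its total variation.
\end{defn}
A convex or concave $1$-Lipschitz function has $V(f)\le2$.

\subsection{Poisson notation}
Set
\[
L=\max\{\lceil\ln k\rceil,L_0\},\qquad W=10\sqrt L,
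\]
where $L_0$ is a large absolute integer. We use $k\le e^L$ and the largeness of $L$ without comment. The letter $C$ denotes an absolute constant, and $\Lambda$ denotes an absolute power of $L$. Both may change between occurrences.

Let $\pi_\theta(x)=e^{-\theta}\theta^x/x!$, $a(x)=\pi_x(x)$ and $D(x,\theta)=x\ln(x/\theta)-x+\theta$. We measure \emph{distance} by $d(x,y)=|\sqrt x-\sqrt y|$. The \emph{width} of an interval $I$ is the distance between its endpoints, and $|I|$ is its ordinary length. \emph{Cell} $r$ is $\{x\in\N:r\le\sqrt x<r+1\}$. Stirling's formula and $\ln u\le u-1$ give
\begin{equation}\label{eq:poi}
\pi_\theta(x)=a(x)e^{-D(x,\theta)},\qquad \frac1{3\sqrt{x+1}}\le a(x)\le\frac1{\sqrt{x+1}},\qquad D(x,\theta)\ge d(x,\theta)^2 .
\end{equation}
In particular, $a$ sums to at most $3$ over a cell. For a finite signed measure $G$ on $[0,\infty)$, let $h_G(x)=\int\pi_\theta(x)\,dG(\theta)$. For a function $h$ on $\N$, write $h(J)=\sum_{x\in J}h(x)$.

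A random variable $Y\in\N$ is \emph{sub-Poisson$(\theta)$} if $\E z^Y\le e^{\theta(z-1)}$ for all $z>0$. Poisson and binomial variables of mean $\theta$ are examples. Differentiating at $z=1$ shows that $\E Y=\theta$, and Chernoff's bound gives
\begin{equation}\label{eq:tail}
\bbP(d(Y,\theta)^2\ge s)\le\bbP(D(Y,\theta)\ge s)\le2e^{-s}.
\end{equation}
For an integer $t\ge1$, define
\[
\psi_t(\theta)=\E(\Poi(\theta)-t)_+,\qquad r_t(\theta,y)=(y-t)_+-\one\{\theta>t\}(y-t).
\]
Then $\psi_t''(\theta)=\pi_\theta(t-1)$. The remainder $r_t(\theta,y)$ lies in $[0,|y-t|]$ and vanishes unless $t$ is between $\theta$ and $y$. Integrating \eqref{eq:tail}, for sub-Poisson$(\theta)$ variables we get
\begin{equation}\label{eq:rem}
0\le\E(Y-t)_+-(\theta-t)_+=\E r_t(\theta,Y)\le6\sqrt t\,e^{-d(\theta,t)^2}.
\end{equation}

\section{Results}\label{sec:results}
All results hold for every $n\ge1$, $k\ge2$ and $p\in\Delta_k$, and for every PML distribution $\hat p$. Note that $e^{-L}\le\min\{1/k,1/100\}$.

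\begin{theorem}[Universal optimality of PML]\label{thm:univ}
For each $\alpha>0$ there is a constant $C_\alpha$ such that the following holds with probability at least $1-e^{-L}$. For every regular additive property $F$ and every integer $1\le n_0\le n/C_\alpha$,
\[
|F(\hat p)-F(p)|\le16\,\epsilon^*_F(n_0)+C_\alpha\frac{k^{\alpha}V(f)}{\sqrt{n_0}} .
\]
\end{theorem}

Thus, if any estimator reaches accuracy $\epsilon\ge k^\alpha V(f)/\sqrt{n_0}$ with $n_0$ samples, then PML reaches accuracy $O_\alpha(\epsilon)$ with $O_\alpha(n_0)$ samples. When $V(f)=O(1)$ and $k\le\mathrm{poly}(n_0)$, this covers $\epsilon\ge n_0^{-1/2+c}$ for any fixed $c>0$. One example is normalized support coverage, $f(s)=(1-(1-s)^m)/m$. The lower bound of \cite{Han21} shows that some hypothesis beyond Lipschitz continuity is needed.

For a general $f$ we do not prove optimality at accuracies below $k^\alpha V(f)/\sqrt{n_0}$. The next two theorems have no restriction on the accuracy.

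\begin{theorem}[Entropy at every accuracy]\label{thm:ent}
With probability at least $0.9$, the Shannon entropy satisfies
\[
|H(\hat p)-H(p)|\le C\Big(\frac{k}{n\ln k}+\frac{\ln k}{\sqrt n}\Big).
\]
\end{theorem}
This is the minimax rate \cite{JVHW15,WY16}. So PML has the optimal sample complexity $O\big(\frac{k}{\epsilon\ln k}+\frac{\ln^2k}{\epsilon^2}\big)$.

A function on $\Delta_k$ is \emph{Schur-convex} if it is nondecreasing under majorization. Every symmetric convex function, additive or not, is Schur-convex.

\begin{theorem}[Schur-convex properties at every accuracy]\label{thm:schur}
With probability at least $1-e^{-L}$, every Schur-convex $F$ that is $1$-Lipschitz in $\ell_1$ satisfies
\[
|F(\hat p)-F(p)|\le C\sqrt{\frac{k}{n\ln k}} .
\]
\end{theorem}
In particular, PML estimates distance to uniformity with the optimal $O\big(\frac k{\epsilon^2\ln k}\big)$ samples. For the matching lower bound, see \cite{JHW18} and the end of Section~\ref{sec:prop}.

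\begin{theorem}[Efficient universal estimator]\label{thm:alg}
A deterministic algorithm, given only $\phi$ and $k$, computes in time $\mathrm{poly}(n,k)$ a distribution $\tilde p\in\Delta_k$ such that Theorems~\ref{thm:univ}--\ref{thm:schur} hold with $\tilde p$ in place of $\hat p$.
\end{theorem}

\section{Local Structure of the PML Distribution}\label{sec:structure}
Write $\theta=np$ and $\hth=n\hat p$. Let $G=\sum_i\delta_{\theta_i}$ and $\hat G=\sum_i\delta_{\hth_i}$, and put $h=h_G$ and $\hat h=h_{\hat G}$. We also use the regularizer $\rho(x)=e^{-20L}a(x)$.

\begin{defn}[Misfit]
For $q\in\Delta_k$ and integers $t\ge1$, let
\[
\Gamma_q(t)=\sum_i\psi_t(nq_i)-\sum_j(X_j-t)_+,\qquad
\omega(t)^2=\min\Big\{n,\ t\sum_je^{-d(X_j,t)/L}\Big\}.
\]
The \emph{misfit} of $q$ is $M(q)=\sup_t|\Gamma_q(t)|/\omega(t)$.
\end{defn}
Roughly, $\omega(t)^2$ counts the samples that belong to symbols of frequency near $t$. The goal of this section is the following theorem.

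\begin{theorem}[PML fits every hinge]\label{thm:fit}
With probability at least $1-e^{-L}$, we have $M(\hat p)\le\Lambda$.
\end{theorem}

We record two facts about $\omega$. Since $\sqrt t\le\sqrt n+d(X_j,t)$, for every $j$ we have
\begin{equation}\label{eq:omega}
\sqrt t\le2L\,\omega(t)\,e^{d(X_j,t)/L}.
\end{equation}
Now suppose that $\lambda$ is within distance $W$ of some $X_j$, that $d(\lambda,t)\ge W$, and that $Y$ is sub-Poisson$(\lambda)$. Then $d(X_j,t)\le2d(\lambda,t)$, so \eqref{eq:rem} and \eqref{eq:omega} give
\begin{equation}\label{eq:far}
0\le\E r_t(\lambda,Y)\le\omega(t)/k .
\end{equation}

The next lemma collects what we need from the sample. Let $Z_t=\sum_{i:\theta_i>t}(X_i-\theta_i)$.

\begin{lemma}[Sampling lemma]\label{lem:sample}
With probability at least $1-e^{-L}$, all of the following hold.
\begin{enumerate}
\item[(S1)] $D(X_i,\theta_i)\le10L$ for every $i$.
\item[(S2)] For every set $S$ of the form $\{i:\theta_i\le t\}$ or $\{i:\theta_i>t\}$ and every interval $J\subseteq\N$, the count $c=|\{i\in S:X_i\in J\}|$ satisfies $|c-\sum_{i\in S}\pi_{\theta_i}(J)|\le\Lambda\sqrt{c+1}$.
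\item[(S3)] For every union $J$ of at most $L^{12}$ consecutive cells and all positive measures $G_1,G_2$ of mass at most $2k$, the function $g=\ln\frac{h_{G_1}+\rho}{h_{G_2}+\rho}$ satisfies $\sum_J\phi g\ge\sum_Jh(1-e^{-g})-\Lambda$.
\item[(S4)] For every integer $t\ge1$, $|Z_t|\le\Lambda\sqrt{\min\{n,kt\}}$ and $|\Gamma_p(t)+Z_t|\le\Lambda\omega(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:sample}.\end{proof}
From now on we fix a sample that satisfies (S1)--(S4).

\subsection{The posterior matching}\label{sec:post}
Let $\mathcal O$ be the set of rearrangements of $X$. For $\lambda\in[0,\infty)^k$, put $\mathcal Z(\lambda)=\sum_{y\in\mathcal O}\prod_i\pi_{\lambda_i}(y_i)$. If $q\in\Delta_k$, then $\mathcal Z(sq)=\pi_s(n)\bbP(q,\phi)$. Hence $\hth$ maximizes $\mathcal Z$ over all of $[0,\infty)^k$. Let $Y$ be the random element of $\mathcal O$ with law
\[
Q(y)=\frac{\prod_i\pi_{\hth_i}(y_i)}{\mathcal Z(\hth)} .
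\]

\begin{lemma}[Local matching lemma]\label{lem:match}
Each $Y_i$ is sub-Poisson$(\hth_i)$. The set $\cG=\{y\in\mathcal O:D(y_i,\hth_i)\le10L\text{ for all }i\}$ has $Q(\cG)\ge1-2e^{-9L}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be $\hth$ with entry $i$ multiplied by $z$. Then $\E z^{Y_i}=e^{\hth_i(z-1)}\mathcal Z(\lambda)/\mathcal Z(\hth)\le e^{\hth_i(z-1)}$. Now apply \eqref{eq:tail}.
\end{proof}

For $B\subseteq[k]$, let $\hat G_B=\sum_{i\in B}\delta_{\hth_i}$ and $\hat h_B=h_{\hat G_B}$. Every $y\in\cG$ satisfies
\begin{equation}\label{eq:good}
d(y_i,\hth_i)\le W/3\ \text{ for all }i,\qquad \hat h_B(y_i)\ge e^{-10L}a(y_i)\ \text{ for }i\in B.
\end{equation}
The following two lemmas are proved in Appendix~\ref{app:rank}.

\begin{lemma}[Low rank lemma]\label{lem:rank}
On each cell there is a linear space of functions, of dimension $O(L)$, that approximates every function $x\mapsto e^{-D(x,\theta)}$, $\theta\ge0$, uniformly to within $e^{-100L}$.
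\end{lemma}

\begin{lemma}[Permanent lemma]\label{lem:perm}
Let $A$ be a nonnegative $m\times m$ matrix with column sums $1$ and row sums $a_i>0$. The singular values $\sigma_l$ of $S=(A_{ij}/\sqrt{a_i})$ are at most $1$, and
$\perm A\le e\,(m+1)^{\sum_l\sigma_l}\,m!/m^m$.
\end{lemma}

Together they show that each block of nearby entries almost maximizes a mixture likelihood.

\begin{lemma}[Block optimality lemma]\label{lem:block}
Let $B\ne\emptyset$, and suppose the $\hth_i$ with $i\in B$ lie in an interval of width $L^{12}$. For every positive measure $G'$ of finite mass $m'>0$,
\[
\E\Big[\sum_{i\in B}\ln\frac{h_{G'}(Y_i)}{\hat h_B(Y_i)}\ \Big|\ \cG\Big]\le m'-|B|+\Lambda .
\]
\end{lemma}
\begin{proof}
Let $m=|B|$ and $\Pi(y)=(\pi_{\hth_i}(y_j))_{i,j\in B}$. Define
\[
R(y)=\frac{m!}{\perm\Pi(y)}\prod_{i\in B}\frac{h_{G'}(y_i)}{m'},
\]
with $R(y)=0$ if the permanent vanishes. Both $\mathcal O$ and $R$ are invariant under permutations of the coordinates in $B$. Averaging over these permutations gives
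\[
\mathcal Z(\hth)\,\E R(Y)\le\sum_{y\in\mathcal O}\prod_{i\notin B}\pi_{\hth_i}(y_i)\prod_{i\in B}\frac{h_{G'}(y_i)}{m'} .
\]
The right side is the mean of $\mathcal Z$ when the entries in $B$ are redrawn independently from $G'/m'$. It is therefore at most $\mathcal Z(\hth)$. By Jensen's inequality, $\E[\ln R(Y)\mid\cG]\le\ln2$.

Fix $y\in\cG$ and apply Lemma~\ref{lem:perm} to $A_{ij}=\pi_{\hth_i}(y_j)/\hat h_B(y_j)$. The row sums satisfy $a_i\ge A_{ii}\ge e^{-11L}$. By \eqref{eq:good}, $S_{ij}$ is $e^{-D(y_j,\hth_i)}$ times a row factor and a column factor whose product is at most $e^{16L}$. The $y_j$ with $j\in B$ occupy $O(L^{12})$ cells. By Lemma~\ref{lem:rank}, $S$ is entrywise within $e^{-84L}$ of a matrix of rank $O(L^{13})$. Hence $\sum_l\sigma_l=O(L^{13})$ and $\perm A\le e^{\Lambda}m!/m^m$. It follows that
\[
\ln R(y)\ge\sum_{i\in B}\ln\frac{h_{G'}(y_i)}{\hat h_B(y_i)}-m\ln\frac{m'}m-\Lambda .
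\]
Finally, $m\ln(m'/m)\le m'-m$.
\end{proof}

\subsection{A local law}\label{sec:local}
Define
\[
u=h+\rho,\qquad\hat u=\hat h+\rho,\qquad\xi=h-\hat h,\qquad\chi=\frac{\xi^2}{u+\hat u}.
\]
The sum of $\chi$ over a window is a local version of squared Hellinger distance. Note that $\chi(\N)\le2k$.

We need a cutoff in $\theta$ whose effect on the mixture is controlled by $\chi$. Let $U=L^4$. For $s\ge10U$, put $j=\lfloor s/L^2\rfloor$ and
\[
w_s(\theta)=\frac1{1+(\theta/s^2)^j}\qquad\text{if }|\sqrt\theta-s|<U.
\]
Set $w_s=1$ to the left of this range and $w_s=0$ to its right. We choose this form because multiplying $\pi_\theta(x)$ by a power of $\theta$ shifts $x$.

\begin{lemma}[Cutoff lemma]\label{lem:cut}
The function $\xi_s(x)=\int w_s(\theta)\pi_\theta(x)\,d(G-\hat G)(\theta)$ satisfies
\[
\sum_{|\sqrt x-s|\le2U}\frac{\xi_s(x)^2}{u(x)+\hat u(x)}\le1+L^4\sum_{|\sqrt x-s|\le3U}\chi(x).
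\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:cut}.\end{proof}

\begin{theorem}[Local law]\label{thm:local}
Every interval $J_0\subset\N$ of width at most $L$ satisfies
\[
\chi(J_0)\le\Lambda\qquad\text{and}\qquad|\hat h(J_0)-\phi(J_0)|\le\Lambda\sqrt{\phi(J_0)+1}.
\]
\end{theorem}
\begin{proof}
Let $c$ be the index of a cell that meets $J_0$, and let $E_\ell=\sum_{|\sqrt x-c|\le10U\ell}\chi(x)$. We will show that, for a fixed $\Lambda_0=L^{O(1)}$,
\begin{equation}\label{eq:hole}
E_\ell\le L^5(E_{\ell+1}-E_\ell)+\Lambda_0\qquad(1\le\ell\le L^7).
\end{equation}
If $E_1\ge2\Lambda_0$, this gives $E_{\ell+1}\ge(1+L^{-5}/2)E_\ell$ for $L^7$ steps, which contradicts $\chi(\N)\le2k$. So $\chi(J_0)\le E_1\le2\Lambda_0$. By Cauchy--Schwarz, $z=\sum_{J_0}|\xi|$ then satisfies $z^2\le2\Lambda_0(2h(J_0)+z+1)$. Hence $z\le\Lambda\sqrt{h(J_0)+1}$, and (S2) with $S=[k]$ gives the second claim. It remains to prove \eqref{eq:hole}.

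\emph{The competitor.} Let $s_\pm=c\pm(10\ell+4)U$ and define
\[
\nu=\tfrac12(w_{s_+}-w_{s_-})\cdot(G-\hat G),\qquad u'=\hat u+h_\nu,
\]
\[
J=\{x:s_--2U\le\sqrt x<s_++2U\},\qquad B=\{i:s_--3U\le\hth_i^{1/2}\le s_++3U\}.
\]
If $s_-<10U$, omit $w_{s_-}$ and the lower limits in $J$ and $B$. In either case the widths are $O(L^{11})$. We have $\hat G_B+\nu\ge\hat G_B/2$, and also
\[
\max\{\rho,\hat u/2\}\le u'\le u+\hat u,\qquad|h_\nu|\le u'.
\]

\emph{Optimality.} We claim that
\begin{equation}\label{eq:opt}
\sum_J\phi\ln(u'/\hat u)\le\nu(\R)+\Lambda .
\end{equation}
If $B$ is empty, then $\phi(J)=0$ by \eqref{eq:good} and $\nu\ge0$, so the claim holds. Otherwise let $G'=\hat G_B+\nu$. Lemma~\ref{lem:block} provides $y\in\cG$ with $\sum_{i\in B}\ln(h_{G'}/\hat h_B)(y_i)\le\nu(\R)+\Lambda$. By \eqref{eq:good}, $y_i\in J$ implies $i\in B$. Consider any $i\in B$, and use \eqref{eq:poi} and \eqref{eq:good}.
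\begin{itemize}
\item If $y_i\in J$, the entries outside $B$ are at distance at least $U$ from $y_i$. So at $y_i$ we have $0\le\hat u-\hat h_B\le e^{-9L}\hat h_B$, and hence $u'/\hat u\le(1+2e^{-9L})h_{G'}/\hat h_B$.
\item If $y_i\notin J$, the support of $\nu$ is at distance at least $U$ from $y_i$. So at $y_i$ we have $h_{G'}/\hat h_B\ge1-e^{-9L}$.
\end{itemize}
Summing the logarithms proves \eqref{eq:opt}.

By \eqref{eq:tail}, $\nu(\R)\le h_\nu(J)+1$. By (S3), the left side of \eqref{eq:opt} is at least $\sum_Jh\,h_\nu/u'-\Lambda$. Replacing $h$ by $u$ in this sum costs at most $\rho(J)\le1$. Therefore
\begin{equation}\label{eq:tau}
\sum_J\tau\le\Lambda,\qquad\text{where}\quad\tau=\frac{h_\nu(u-u')}{u'}=\frac{h_\nu(\xi-h_\nu)}{u'} .
\end{equation}

\emph{Interior and boundary.} Call $x\in J$ a boundary point if $|\sqrt x-s|\le2U$ for a cutoff $s\in\{s_+,s_-\}$ that is in use. At the other points of $J$ we have $|h_\nu-\xi/2|\le ke^{-U^2}a\le\rho$. There $\tau\ge\chi/4-\rho$.

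At a boundary point of $s$, the value $h_\nu$ is within $\rho$ of $\xi_s/2$ or of $(\xi-\xi_s)/2$. If $u\ge2\hat u$, then $|\tau|\le|u-u'|\le u+\hat u\le9\chi$. Otherwise $u'\ge(u+\hat u)/6$. In both cases
\[
|\tau|\le C\Big(\chi+\frac{\xi_s^2}{u+\hat u}+\rho\Big).
\]
All points counted in $E_\ell$ are interior. All points with $|\sqrt x-s|\le3U$ are counted in $E_{\ell+1}-E_\ell$. So \eqref{eq:tau} and Lemma~\ref{lem:cut} give $E_\ell/4\le CL^4(E_{\ell+1}-E_\ell)+\Lambda$, which implies \eqref{eq:hole}.
\end{proof}

\subsection{From the local law to hinges}\label{sec:hinge}
A hinge is not a local function. We use block optimality a second time to replace it by one.

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
Fix $t$ and write $\Gamma=\Gamma_{\hat p}$. Let $B=\{i:d(\hth_i,t)\le3W\}$ and $m=|B|$. Since $Y$ is a rearrangement of $X$, Lemma~\ref{lem:match}, \eqref{eq:rem} and \eqref{eq:far} give
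\begin{equation}\label{eq:gam}
\Gamma(t)=\sum_{i\in B}\big[\psi_t(\hth_i)-\E(Y_i-t)_+\big]+O(\omega(t)).
\end{equation}
We may thus assume $m\ge1$. Then some $X_j$ is within distance $4W$ of $t$, and \eqref{eq:omega} gives $\sqrt t\le6L\omega(t)$.

\emph{Large $t$.} Suppose $t\ge t_0:=100W^2$, and let $b=W\sqrt t$. For $y\in\cG$ and $i\in B$ we have $d(y_i,t)\le4W$, so $y_i\ge t/3$. Hence $tm\le3\omega(t)^2$. Define
\[
\gamma(x)=\frac{1}{\hat h_B(x)}\sum_{i\in B:\,\hth_i>t}\pi_{\hth_i}(x),\qquad T(x)=(x-t)\gamma(x).
\]
For $\lambda=\pm1/(b\sqrt m)$, obtain $G'$ from $\hat G_B$ by replacing each atom at $\hth_i>t$ with an atom at $e^\lambda\hth_i$ of mass $\exp(\hth_i(e^\lambda-1)-\lambda t)$. This multiplies $\pi_{\hth_i}(x)$ by $e^{\lambda(x-t)}$. By convexity,
\[
h_{G'}(x)/\hat h_B(x)=1-\gamma(x)+\gamma(x)e^{\lambda(x-t)}\ge e^{\lambda T(x)}.
\]
Since $|\hth_i-t|\le7b$ on $B$, the mass of $G'$ is $m+\lambda\sum_{B}(\hth_i-t)_++O(\lambda^2b^2m)$. Moreover $\sum_B(\hth_i-t)_+=\sum_xT(x)\hat h_B(x)$. Lemma~\ref{lem:block}, applied with both signs of $\lambda$, yields
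\[
\Big|\E\Big[\sum_{i\in B}T(Y_i)\Bigm|\cG\Big]-\sum_xT(x)\hat h_B(x)\Big|\le\Lambda b\sqrt m\le\Lambda\omega(t).
\]
For $i\in B$ we have $\E(Y_i-t)^2\le Cb^2$. So, by Cauchy--Schwarz, conditioning on $\cG$ changes \eqref{eq:gam} by $O(b)$. Subtracting the last display, we obtain
\begin{equation}\label{eq:gam2}
\Gamma(t)=\sum_xg(x)\hat h_B(x)-\E\Big[\sum_{i\in B}g(Y_i)\Bigm|\cG\Big]+O(\Lambda\omega(t)),
\end{equation}
where
\[
g(x)=(x-t)_+-T(x)=\frac1{\hat h_B(x)}\sum_{i\in B}r_t(\hth_i,x)\pi_{\hth_i}(x).
\]

Let $J=\{x:d(x,t)\le2W\}$. For $x\notin J$, a nonzero $r_t(\hth_i,x)$ forces $d(x,\hth_i)>2W$. By \eqref{eq:poi}, \eqref{eq:tail} and \eqref{eq:good}, such $x$ contribute $O(b)$ to each term of \eqref{eq:gam2}. On $J$ the second term equals $\sum_Jg\phi$, because $y\in\cG$ and $y_i\in J$ imply $i\in B$. For the same reason $\phi(J)\le m$. Replacing $\hat h_B$ by $\hat h$ on $J$ costs $O(b)$. Therefore
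\[
\Gamma(t)=\sum_Jg\,(\hat h-\phi)+O(\Lambda\omega(t)).
\]
The function $\gamma$ is nondecreasing, as Poisson likelihood ratios are monotone. So on each side of $t$, the function $g$ is a product of two monotone functions, and its maximum and total variation on $J$ are $O(b)$. Summation by parts and Theorem~\ref{thm:local} bound the last sum by $\Lambda b\sqrt{m+1}\le\Lambda\omega(t)$.

\emph{Small $t$.} We have $\Gamma(x-1)-2\Gamma(x)+\Gamma(x+1)=\hat h(x)-\phi(x)$. So for $t<t_0$, the value $\Gamma(t)$ is a linear combination, with coefficients $O(L)$, of $\Gamma(t_0)$, $\Gamma(t_0+1)$ and the numbers $\hat h(x)-\phi(x)$ with $t<x\le t_0$. All these points are within distance $L$ of $t$. Hence $\omega(t_0),\omega(t_0+1)\le\Lambda\omega(t)$ and $\phi(x)\le3\omega(t)^2$. Also $\omega(t)\ge1/(6L)$. The previous case and Theorem~\ref{thm:local} finish the proof.
\end{proof}

\subsection{Algorithm and running time}\label{sec:alg}
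The algorithm minimizes the misfit over fractional histograms and then rounds. It never evaluates the likelihood. PML serves as the witness that the minimum is small.

\medskip\noindent\textbf{Algorithm 1 (minimum misfit).}
\begin{enumerate}
\item For each $j\in[k]$, let the variable $G_j$ be a probability measure on the points of $\{0,\frac1k,\frac2k,\dots,n\}$ within distance $W$ of $X_j$. Write $\tilde G=\sum_jG_j$.
\item Minimize $z$ subject to $\int\theta\,d\tilde G=n$ and
\[
\Big|\int\psi_t\,d\tilde G-\sum_j(X_j-t)_+\Big|\le z\,\omega(t)\qquad\text{for }1\le t\le(\sqrt n+W)^2 .
\]
\item Cut $\tilde G$ from left to right into $k$ pieces of unit mass. Return $\tilde p$, where $n\tilde p_i$ is the mean of piece $i$.
\end{enumerate}

\begin{lemma}\label{lem:alg}
Algorithm 1 can be implemented in time $\mathrm{poly}(n,k)$, and $M(\tilde p)\le\Lambda$.
\end{lemma}
\begin{proof}
Step 2 is a feasible linear program of polynomial size. After dividing by $\omega(t)\ge e^{-\sqrt n-W}$, we compute the coefficients of the inequalities to within $1/k$ in polynomial time. This affects $z$ by $O(1)$.

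Replacing a probability measure on an interval $I$ by its mean changes the integral of $\psi_t$ by at most $|I|\int_I\psi_t''$. Let $\Omega$ be the set of points within distance $W$ of some $X_j$. For $\theta\in\Omega$, \eqref{eq:omega} gives $\sqrt{\theta+1}\le CL\omega(t)e^{2d(\theta,t)}$. With \eqref{eq:poi}, this yields
\begin{equation}\label{eq:round}
\int_\Omega\sqrt{\theta+1}\,\psi_t''(\theta)\,d\theta\le CL\,\omega(t).
\end{equation}

Split each atom of $\hat G$ between its two neighboring grid points, preserving its mean. Assign it to a frequency using any $y\in\cG$. By Theorem~\ref{thm:fit} and \eqref{eq:round}, this is a feasible solution with $z\le\Lambda$. For $t>(\sqrt n+W)^2$, every feasible solution satisfies the inequality of Step 2 with $z=1$, by \eqref{eq:far}.

In Step 3, piece $i$ lies within distance $W$ of the $i$th smallest frequency. So the pieces lie in subintervals of $\Omega$ that have disjoint interiors and width at most $2W$. Such an interval has length at most $CL\sqrt{\theta+1}$ for each of its points $\theta$. By \eqref{eq:round}, rounding adds $O(L^2)$ to the misfit. It preserves the first moment, so $\tilde p\in\Delta_k$.
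\end{proof}

\section{Optimal sample complexity for convex properties}\label{sec:prop}
Fix an absolute constant $c$ for which Theorem~\ref{thm:fit} and Lemma~\ref{lem:alg} give misfit at most $L^c$. Let $q\in\Delta_k$ be any distribution with $M(q)\le L^c$. We prove Theorems~\ref{thm:univ}--\ref{thm:schur} for $q$, which also proves Theorem~\ref{thm:alg}. By (S4),
\begin{equation}\label{eq:lin}
\sum_i\big[\psi_t(nq_i)-\psi_t(np_i)\big]=\Gamma_q(t)-\Gamma_p(t)=Z_t+O(\Lambda\omega(t))=O\big(\Lambda\sqrt{\min\{n,kt\}}\big).
\end{equation}

For a regular property, extend $f$ to $[0,\infty)$ along its tangent at $1$, and define
\[
\cA_f(\delta)=\sup_I\ \min_{\deg P\le10L}\ \max_{s\in I}\frac{|f(s)-P(s)|}{s+1/k}.
\]
Here $I$ ranges over the compact intervals in $[0,\infty)$ of width at most $\delta$. This nondecreasing function of $\delta$ controls the error from both sides.

\begin{lemma}[Upper bound for the plug-in]\label{lem:up}
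For each $\alpha>0$ there is a constant $K_\alpha$ such that every regular $F$ satisfies
\[
|F(q)-F(p)|\le4\cA_f\Big(K_\alpha\sqrt{L/n}\Big)+\frac{V(f)}{\sqrt n}+\frac{K_\alpha k^\alpha}{\sqrt n}\int\min\Big\{1,\sqrt{k(s+1/n)}\Big\}\,|f''|(ds).
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:up}.\end{proof}

\begin{lemma}[Lower bound for every estimator]\label{lem:low}
Let $\delta_0=\frac18\sqrt{L/n_0}$. Every regular $F$ satisfies $\cA_f(\delta_0)\le4\epsilon^*_F(n_0)+80V(f)\delta_0$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:low}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
If $n\ge64K_\alpha^2n_0$, then $K_\alpha\sqrt{L/n}\le\delta_0$. Combine the two lemmas and use $\sqrt L=O_\alpha(k^\alpha)$.
\end{proof}

The other two theorems use classical bounds for approximation by polynomials of degree $m\ge2$ on $[a,b]\subset[0,\infty)$. If $f$ is $1$-Lipschitz, some polynomial has error at most $C\sqrt{(s-a)(b-s)}/m$ at every $s$ \cite{Tel66}. If $f'$ is absolutely continuous, some polynomial has uniform error at most $Cm^{-2}\|(s-a)(b-s)f''(s)\|_\infty$ \cite[Theorems 2.1.1 and 7.2.1]{DT87}. Since $(s-a)(b-s)\le s\,d(a,b)^2$, these give
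\begin{equation}\label{eq:jack}
\cA_f(\delta)\le\frac{C\sqrt k\,\delta}L\quad\text{if }|f'|\le1,\qquad
\cA_f(\delta)\le\frac{Ck\delta^2}{L^2}\quad\text{if }|f''(s)|\le\frac1s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
We have $\sum_{t\ge1}\psi_t''(\theta)/t=(1-e^{-\theta})/\theta$. So on $[0,1]$, up to an affine function,
\[
s\ln s=\frac1n\sum_{t\ge1}\frac{\psi_t(ns)}t+f_0(s)+f_1(s).
\]
Here $f_0$ and $f_1$ are the integrals $\int(\tau-s)_+e^{-n\tau}\,d\tau/\tau$ over $(0,\frac1{nk})$ and $(\frac1{nk},1)$ respectively. Affine functions do not contribute to $H(p)-H(q)$. Since $0\le f_0\le1/(nk)$, the term $f_0$ contributes at most $1/n$.

Next, $V(f_1)\le2L$ and $\int\sqrt{k(s+1/n)}\,f_1''(s)\,ds\le CL\sqrt{k/n}$. By Lemma~\ref{lem:up} with $\alpha=1/4$ and by \eqref{eq:jack}, the term $f_1$ contributes
\[
O\Big(\frac k{nL}+\frac L{\sqrt n}+\frac{k^{3/4}L}n\Big)=O\Big(\frac k{nL}+\frac L{\sqrt n}\Big).
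\]

By \eqref{eq:lin}, the series contributes $\frac1n\sum_tZ_t/t+O\big(\frac\Lambda n\sum_t\omega(t)/t\big)$. Let $N_r$ be the number of frequencies $X_j$ in cell $r$. Since $\sum_rr^2N_r\le n$, only $O(n^{1/3})$ cells are occupied. Hence
\[
\sum_t\frac{\omega(t)}t\le C\sum_r\sqrt{N_r}\sum_t\frac{e^{-|\sqrt t-r|/(2L)}}{\sqrt t}\le CL\sum_r\sqrt{N_r}\le CL\sqrt k\,n^{1/6}.
\]
Young's inequality gives $\Lambda\sqrt k\,n^{1/6}\le(\Lambda\sqrt k)^{3/2}+\sqrt n=O(k/L+\sqrt n)$.

Finally, $\sum_tZ_t/t=\sum_ic_i(X_i-\theta_i)$, where $c_i=\sum_{1\le t<\theta_i}1/t$. We have $|c_i-\ln n|\le1+\ln(1/p_i)$. So, over the random sample, this sum has mean zero and variance at most $n\sum_ip_i(1+\ln(1/p_i))^2\le Cn\ln^2k$. By Chebyshev's inequality it is $O(\sqrt n\ln k)$ with probability at least $0.95$. A union bound with Lemma~\ref{lem:sample} completes the proof, since $L=\Theta(\ln k)$.
\end{proof}

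\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Apply Lemma~\ref{lem:up} with $\alpha=1/4$, and \eqref{eq:jack}, to $f(s)=(s-\tau)_+$. For all $\tau\in[0,1]$ we obtain
\[
\Big|\sum_i(q_i-\tau)_+-\sum_i(p_i-\tau)_+\Big|\le\eta:=C\sqrt{\frac k{nL}} .
\]
The sum of the $j$ largest entries of $q$ is $S_j(q)=\min_{\tau\in[0,1]}\{j\tau+\sum_i(q_i-\tau)_+\}$. So $|S_j(q)-S_j(p)|\le\eta$ for all $j$. As in \cite{HOS18}, form $p'$ from $p$ by moving mass $\min\{\eta,1-\max_ip_i\}$ from the smallest entries to the largest entry. Then $S_j(p')=\min\{1,S_j(p)+\eta\}\ge S_j(q)$, so $p'$ majorizes $q$. Hence $F(q)\le F(p')\le F(p)+2\eta$. Exchanging $p$ and $q$ gives the other inequality.
\end{proof}

For distance to uniformity, \cite{JHW18} proves the matching lower bound when $\ln n=O(\ln k)$. For large $k$, Lemma~\ref{lem:low} gives it for all $n_0\ge kL$. Indeed, by Bernstein's theorem, polynomials of degree $m$ approximate $|x|$ on $[-1,1]$ with error $\Omega(1/m)$. Applied to $f(s)=|s-1/k|$ on the interval $1/k\pm\delta_0/(2\sqrt k)$, this gives $\cA_f(\delta_0)=\Omega(\sqrt k\,\delta_0/L)$, which dominates $80V(f)\delta_0$.

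\appendix
\section{Low Rank and Permanents}\label{app:rank}
\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Cell $r$ has $2r+1$ points, so we may assume $r>2W$. If $|\sqrt\theta-r|>W+1$, approximate by zero and use \eqref{eq:poi}. Otherwise, with $c=r^2$,
\[
e^{-D(x,\theta)}=e^{-D(x,c)}\,e^{-D(c,\theta)}\exp\big((x-c)\ln(\theta/c)\big).
\]
The first two factors are at most $1$, and the last exponent is $O(W)$. A Taylor expansion of degree $O(L)$ therefore has error at most $e^{-100L}$. It lies in the span of the functions $e^{-D(x,c)}(x-c)^l$ with $l=O(L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
By Cauchy--Schwarz, $(\sum S_{ij}x_iy_j)^2\le(\sum A_{ij}x_i^2/a_i)(\sum A_{ij}y_j^2)=\|x\|^2\|y\|^2$. So $\sigma_l\le1$. Since $\sum_ia_i=m$, the AM--GM inequality gives $\perm A\le\perm S$.

Let $S=\sum_l\sigma_lu_lv_l^{\top}$ be a singular value decomposition, and let $\zeta_l$ be independent standard complex Gaussians. Put $x=\sum_l\sqrt{\sigma_l}\zeta_lu_l$ and $y=\sum_l\sqrt{\sigma_l}\zeta_lv_l$. Then $\E x_i\bar y_j=S_{ij}$, and $\|x\|^2=\|y\|^2=T:=\sum_l\sigma_l|\zeta_l|^2$. Wick's formula and AM--GM give $\perm S=\E\prod_ix_i\bar y_i\le\E(T/m)^m$. For $s=m/(m+1)$,
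\[
\E T^m\le m!\,s^{-m}\,\E e^{sT}\le e\,m!\prod_l(1-s\sigma_l)^{-1}\le e\,m!\,(m+1)^{\sum_l\sigma_l}.
\]
The last step uses the convexity of $\sigma\mapsto-\ln(1-s\sigma)$ on $[0,1]$.
\end{proof}

\section{Sampling Lemma}\label{app:sample}
We first transfer Bernstein's inequality from Poisson sampling. Split $[k]$ into one symbol and two groups of probability at most $1/2$ each. For a group of probability $\mu$, compare the law of its frequencies with that of independent $\Poi(\theta_i)$ variables. By \eqref{eq:poi}, the density ratio is at most $\max_y\pi_{n(1-\mu)}(y)/\pi_n(n)\le6$. Now fix $S\subseteq[k]$, $g:\N\to[-b,b]$ and $s\ge1$. The single symbol contributes at most $2b$ to the deviation below. Applying Bernstein's inequality to each group, with probability at least $1-Ce^{-s}$ we have
\begin{equation}\label{eq:bern}
\Big|\sum_{i\in S}\big[g(X_i)-\E g(\Poi(\theta_i))\big]\Big|\le C\Big(s\sum_{i\in S}\E g(\Poi(\theta_i))^2\Big)^{1/2}+Csb .
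\end{equation}
Each of the four steps below fails with probability at most $e^{-2L}$.

\emph{(S1).} This follows from \eqref{eq:tail} and a union bound.

\emph{(S2).} There are $O(k)$ sets $S$. For each of them, cut $\N$ into $O(k)$ intervals, each of which is a single point or has mass at most $1$ under $\sum_{i\in S}\pi_{\theta_i}$. Apply \eqref{eq:bern} with $s=10L$ to the indicators of the $O(k^2)$ unions of consecutive pieces. Every interval $J$ lies between two such unions whose masses differ by at most $2$. So $|c-\mu|\le CL\sqrt{\mu+1}$, where $\mu=\sum_{i\in S}\pi_{\theta_i}(J)$. This implies $\mu+1\le CL^2(c+1)$, and (S2) follows.

\emph{(S3).} If $J$ is at distance more than $W$ from every $\theta_i$, then $h(J)\le1$, and $\phi(J)=0$ by (S1). The claim is then immediate. At most $k\Lambda$ choices of $J$ remain. On each of them, the functions $h_{G_1}/a$ are bounded by $2k$. By Lemma~\ref{lem:rank}, they lie within $2ke^{-100L}$ of a space of dimension $O(L^{13})$. By a volume argument, this family contains a uniform $e^{-30L}$-net of size $\exp(O(L^{14}))$.

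We always have $|g|\le22L$. Moving $G_1$ and $G_2$ to the net changes $g$ by at most $2e^{-10L}$, so it changes each of $\sum_J\phi g$, $\sum_Jhg$ and $\sum_Jhg^2$ by at most $1$. Apply \eqref{eq:bern} with $s=L^{15}$ to $g\one_J$ for all pairs from the net. For every $g$ we obtain
\[
\sum_J\phi g\ge\sum_Jhg-\Lambda\Big(1+\sum_Jhg^2\Big)^{1/2}\ge\sum_Jh\Big(g-\frac{g^2}{24L}\Big)-\Lambda .
\]
Finally, $e^{-g}-1+g\ge g^2/(2+|g|)\ge g^2/(24L)$.

\emph{(S4).} The sum $\sum_{i:\theta_i\le t}X_i$ is binomial with mean at most $\min\{n,kt\}$, and its deviation is $-Z_t$. There are at most $k+1$ such sums, so \eqref{eq:tail} gives the bound on $Z_t$. The second bound follows from (S1) and (S2), as we now show. We have
\[
\Gamma_p(t)+Z_t=\sum_i\big[\E r_t(\theta_i,\Poi(\theta_i))-r_t(\theta_i,X_i)\big].
\]
If $d(\theta_i,t)\ge W$ for all $i$, then every $r_t(\theta_i,X_i)$ vanishes and \eqref{eq:far} applies. Otherwise $\sqrt t\le6L\omega(t)$ by \eqref{eq:omega}. In this case write $\sum_ir_t(\theta_i,X_i)=\sum_{s\in\N\setminus\{t\}}c_s$, where
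\[
c_s=|\{i:\theta_i\le t,\ X_i\ge s\}|\quad(s>t),\qquad c_s=|\{i:\theta_i>t,\ X_i\le s\}|\quad(s<t).
\]
A symbol counted in $c_s$ has $d(X_i,t)\le W$. It also has $X_i>t$ in the first case and $\theta_i>t$ in the second. Hence $tc_s\le3\omega(t)^2$. There are $O(L\sqrt t)$ values of $s$ with $d(s,t)\le W$. By (S2), their deviations from the Poisson means total at most $\Lambda(\omega(t)+\sqrt t)\le\Lambda\omega(t)$. For the other $s$ we have $c_s=0$, and the Poisson mean is at most $2ke^{-d(s,t)^2}$. These means sum to at most $\sqrt t$. \qed

\section{Cutoff Lemma}\label{app:cut}
Fix $x$ with $|\sqrt x-s|\le2U$, so that $0.8s\le\sqrt x\le1.2s$. Let $v=(\theta/x)^j$, and let $x_l=x+lj$ for $|l|\le L$. Since $|lj|\le s/L$, we have $d(x_l,x)\le1$ and
\begin{equation}\label{eq:shift}
v^l\pi_\theta(x)=\kappa_l\,\pi_\theta(x_l),\qquad\text{where }\kappa_l=\frac{x_l!}{x!\,x^{lj}}\in[1,2].
\end{equation}
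Call $\theta$ \emph{near} if $d(\theta,x)\le W$. For near $\theta$ we have $|\ln v|\le3W/L^2$. So $|1-v|\le e^{-101}$ and $\pi_\theta(x_l)\le2\pi_\theta(x)$. For all other $\theta$, \eqref{eq:poi} gives $\pi_\theta(x_l)\le e^{-95L}a(x)$. It follows that
\begin{equation}\label{eq:slow}
(u+\hat u)(x_l)\le C(u+\hat u)(x).
\end{equation}

The function $w_s$ is everywhere within $e^{-100L}$ of $1/(1+zv)$, where $z=(x/s^2)^j$. Suppose $z\le1$, and put $\beta=z/(1+z)\le1/2$. For near $\theta$,
\[
\Big|\frac1{1+zv}-\frac1{1+z}\sum_{l=0}^L\beta^l(1-v)^l\Big|\le e^{-100L}.
\]
Because $2\beta\le1$, the coefficients of this polynomial in $v$ have absolute sum at most $L+1$. If $z>1$, write $1/(1+zv)=1-1/(1+z^{-1}v^{-1})$ and expand in $v^{-1}$ in the same way. In both cases \eqref{eq:shift} provides numbers $c_l$, independent of $\theta$, with $\sum_l|c_l|\le CL$ and
\[
\Big|w_s(\theta)\pi_\theta(x)-\sum_{|l|\le L}c_l\pi_\theta(x_l)\Big|\le e^{-90L}a(x).
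\]
This also holds when $\theta$ is not near, because every term is then small. Integrate against $G-\hat G$, square, and use \eqref{eq:slow}. The result is
\[
\frac{\xi_s(x)^2}{(u+\hat u)(x)}\le CL^2\sum_{|l|\le L}\chi(x+lj)+\rho(x).
\]
When we sum over $x$, each value of $\chi$ occurs at most $2L+1$ times. \qed

\section{Upper Bound for the Plug-in}\label{app:up}
Here we prove Lemma~\ref{lem:up}. Let $\eta=\min\{\alpha/2,1/20\}$ and $\beta=\kappa\sqrt L$, where $\kappa\ge2$ is a constant chosen below in terms of $\eta$. In this appendix $\Lambda$ may include factors depending on $\alpha$.

We use the variable $\lambda=ns/2$. Let $\Psi(\lambda)=\sum_i[(nq_i/2-\lambda)_+-(np_i/2-\lambda)_+]$, and write $\langle g\rangle=\int_0^\infty g\Psi\,d\lambda$. The function $\Psi$ is continuous with compact support. For smooth $A$,
\begin{equation}\label{eq:taylor}
\sum_i\big[A(nq_i/2)-A(np_i/2)\big]=\langle A''\rangle .
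\end{equation}
Taking $A(\lambda)=\psi_{x+1}(2\lambda)$ and using \eqref{eq:lin} gives
\begin{equation}\label{eq:test}
|\langle\pi_{2\lambda}(x)\rangle|\le\Lambda v(x),\qquad\text{where }v(x)=\sqrt{\min\{n,k(x+1)\}} .
\end{equation}
For $r\in\N$, let $I_r=\{\lambda\ge0:|\sqrt\lambda-r|\le2\beta\}$ and $I'_r=\{\lambda\ge0:|\sqrt\lambda-r|\le\beta\}$.

\begin{lemma}\label{lem:poly}
For large enough $\kappa$, every polynomial $R$ of degree at most $10L$ with $|R|\le1$ on $I_r'$ satisfies:
\begin{enumerate}
\item[(a)] $|R(\lambda)|\le e^{\eta(L+d(\lambda,r^2)^2)}$ for all $\lambda\ge0$;
\item[(b)] $|\langle\pi_\lambda(y)R(\lambda)\rangle|\le\Lambda e^{\eta L}v(y)$ for all $y$ in cell $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=10L$. Bernstein's ellipse inequality implies $|R(\zeta)|\le\exp\big(2m\sqrt{|\zeta-r^2|/|I_r'|}\big)$ for all complex $\zeta$. Put $\sigma=d(\lambda,r^2)$ and suppose $|\zeta-\lambda|\le4\sqrt{m\lambda}$. Then $|\zeta-r^2|\le\sigma(2r+\sigma)+4\sqrt m(r+\sigma)$, while $|I'_r|\ge\beta(r+\beta)$. The ratio is at most $C(1+\sigma^2/L)/\kappa$. So for large $\kappa$,
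\begin{equation}\label{eq:disc}
\max_{|\zeta-\lambda|\le4\sqrt{m\lambda}}|R(\zeta)|\le e^{\eta(L+\sigma^2)}.
\end{equation}
This proves (a).

Let $\tilde R$ be the unique polynomial with $\E\tilde R(\Poi(\lambda))=R(\lambda)$. For $Z\sim\Poi(\lambda)$ we have $\E e^{-cw}(1+w)^Z=e^{(\lambda-c)w}$. Hence $\tilde R(z)=\sum_lR^{(l)}(c)\,[w^l]\,e^{-cw}(1+w)^z$ for every $c$, where $[w^l]$ extracts a coefficient. Take $c=z\ge1$. Since $|e^{-w}(1+w)|\le e^{|w|^2/2}$, Cauchy's estimate bounds the coefficient by $(ez/l)^{l/2}$. It also bounds $|R^{(l)}(z)|$ by $l!\,(4\sqrt{mz})^{-l}$ times the maximum in \eqref{eq:disc} at $\lambda=z$. So term $l$ is at most $2^{-l}$ times that maximum, and
\[
|\tilde R(z)|\le2e^{\eta(L+d(z,r^2)^2)} .
\]
The same holds at $z=0$, where $\tilde R(0)=R(0)$.

Let $b_z=\int_0^\infty\pi_\lambda(y)\pi_\lambda(z)\,d\lambda$. Then $\pi_\lambda(y)\pi_\lambda(z)=2b_z\pi_{2\lambda}(y+z)$, and so
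\[
\pi_\lambda(y)R(\lambda)=2\sum_zb_z\tilde R(z)\,\pi_{2\lambda}(y+z).
\]
From $d(z,y)^2\le2d(z,\lambda)^2+2d(\lambda,y)^2$, \eqref{eq:poi} and \eqref{eq:tail}, we get $\sum_zb_ze^{d(z,y)^2/4}\le C$. Also $d(z,r^2)\le d(z,y)+1$ and $v(y+z)\le Cv(y)(1+d(z,y))$. Now \eqref{eq:test} proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
Let $\bar f(\lambda)=\frac n2f(2\lambda/n)$, $V=V(f)$ and $\mu_r=|\bar f''|(I_r)\le V$. Let $P_r$ be a polynomial of degree at most $10L$ that minimizes $\max_{I_r}|\bar f-P_r|/(\lambda+\frac n{2k})$. The minimum is at most $\cA:=\cA_f(6\kappa\sqrt{L/n})$.

Write $I_r=[a,b]$, and let $\ell_r$ be the right tangent of $\bar f$ at $a$. On $I_r$ we have $|\bar f-\ell_r|\le\mu_r(\lambda-a)$. So the minimum is also at most $\mu_r|I_r|/(b+\frac n{2k})$. Therefore
\begin{equation}\label{eq:amp}
|P_r-\bar f|\le\mu_r|I_r|\quad\text{and}\quad|P_r-\ell_r|\le2\mu_r|I_r|\qquad\text{on }I_r.
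\end{equation}
We now glue these polynomials together. Let $R_r=(P_{r+1}-P_r)/(2r+1)$. For $y$ in cell $r$, let $P^y=P_r+(y-r^2)R_r$. Define
\[
A(\lambda)=\sum_y\pi_\lambda(y)P^y(\lambda).
\]
For large $r$, all $P_r$ equal the same affine function, so $A$ is smooth.

\emph{Approximation error.} The value $A(\lambda)$ is a convex combination of the values $P_r(\lambda)$. Those with $\lambda\in I_r$ are within $\cA(\lambda+\frac n{2k})$ of $\bar f(\lambda)$. If instead $\sigma=|\sqrt\lambda-r|>2\beta$, then the weight of $P_r$ is at most $2e^{-(\sigma-1)^2}$ by \eqref{eq:tail}. Comparing with $\ell_r$ and using \eqref{eq:amp} and Lemma~\ref{lem:poly}(a), we get
\[
|\bar f(\lambda)-P_r(\lambda)|\le CV\sigma^2(\sqrt\lambda+1)e^{\eta(L+\sigma^2)} .
\]
So these $r$ contribute at most $e^{-3L}V(\sqrt\lambda+1)$ in total. Sum over the $2k$ points $nq_i/2$ and $np_i/2$, and use \eqref{eq:taylor}. This gives
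\begin{equation}\label{eq:bias}
|F(q)-F(p)|\le4\cA+\frac V{\sqrt n}+\frac2n|\langle A''\rangle| .
\end{equation}

\emph{Estimation error.} Since $\partial_\lambda\pi_\lambda(y)=\pi_\lambda(y-1)-\pi_\lambda(y)$, we have $A''=\sum_y\pi_\lambda(y)T_y$, where
\[
T_y=(P^y)''+2(P^{y+1}-P^y)'+(P^{y+2}-2P^{y+1}+P^y).
\]
For $y$ in cell $r$, the first difference is $R_r$. The second difference is $R_{r+1}-R_r$ at the last point of the cell, and zero elsewhere. Let $\bar\mu_r=\mu_r+\mu_{r+1}+\mu_{r+2}$. The interval $I_r'$ lies in $I_r$, $I_{r+1}$ and $I_{r+2}$, and all four lengths lie between $r+1$ and $\Lambda(r+1)$. By \eqref{eq:amp} and Markov's inequality for derivatives of polynomials, on $I_r'$ we have
\[
|R_r|,\,|R_{r+1}|\le\Lambda\bar\mu_r,\qquad|R_r'|,\,|(P^y)''|\le\frac{\Lambda\bar\mu_r}{r+1}.
\]
Hence $\max_{I_r'}|T_y|$ sums to at most $\Lambda\bar\mu_r$ over cell $r$. Lemma~\ref{lem:poly}(b) gives
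\[
|\langle A''\rangle|\le\Lambda e^{\eta L}\sum_r\bar\mu_r\,v(r^2)\le\Lambda e^{\eta L}\sqrt n\int\min\Big\{1,\sqrt{k(s+1/n)}\Big\}\,|f''|(ds).
\]
The last step holds because $v$ varies by a factor of at most $\Lambda$ on $I_r\cup I_{r+1}\cup I_{r+2}$, and each point lies in $O(\beta)$ of the intervals $I_r$. Since $\Lambda e^{\eta L}=O_\alpha(k^\alpha)$, substituting into \eqref{eq:bias} completes the proof.
\end{proof}

\section{Lower Bound for Every Estimator}\label{app:low}
Here we prove Lemma~\ref{lem:low}. Let $V=V(f)$ and $\delta=\delta_0$. Subtracting a linear function from $f$ changes $F$ by a constant, so we may assume that $f$ is $V$-Lipschitz. Fix an interval $I=[a,b]$ of width at most $\delta$, and let $E$ be the weighted approximation error on $I$ in the definition of $\cA_f$. Suppose, for a contradiction, that some estimator has accuracy $\epsilon$ with $n_0$ samples and that $E>4\epsilon+80V\delta$.

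By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu=\nu_+-\nu_-$ on $I$ that annihilates all polynomials of degree at most $10L$ and satisfies
\[
\int f\,d\nu=E,\qquad\int(s+1/k)\,d|\nu|\le1 .
\]
The two parts $\nu_\pm$ have the same mass $\mu\le k/2$. They also have the same first moment, which is at most $1/2$. On $I$ we have $s-a\le2\delta\sqrt s$. By Cauchy--Schwarz, $E\le2V\delta\int\sqrt s\,d|\nu|\le2V\delta\sqrt{2\mu}$. Hence $\mu\ge1$. Let $m=\lfloor\mu\rfloor$.

Define two priors on vectors $z\in[0,\infty)^k$. Draw $z_1,\dots,z_m$ independently from $\nu_\pm/\mu$, set $z_{m+1}=1-m\E z_1\ge1/2$, and set the remaining entries to zero. The means of $\sum_if(z_i)$ under the two priors differ by $mE/\mu\ge E/2$. Since $m\E(z_1-a)^2\le2\delta^2$, the variances of $\|z\|_1$ and $\sum_if(z_i)$ are at most $2\delta^2$ and $2V^2\delta^2$. Also $|F(z/\|z\|_1)-\sum_if(z_i)|\le V|\|z\|_1-1|$. By Chebyshev's inequality, $F(z/\|z\|_1)$ is within $20V\delta$ of the mean of $\sum_if(z_i)$ with probability at least $0.96$.

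Now observe independent counts $\Poi(16n_0z_i)$. Given their total, they are the frequencies of independent samples from $z/\|z\|_1$. By \eqref{eq:tail}, the total is at least $n_0$ with probability at least $0.92$. Run the estimator on $n_0$ of these samples, chosen in random order. Under either prior, the output is within $\epsilon+20V\delta<E/4$ of the corresponding mean with probability more than $0.54$. So the two laws of the counts are at total variation distance at least $0.08$.

On the other hand, let $\nu'$ be the image of $\nu/\mu$ under $s\mapsto16n_0s$, and let $c=16n_0b$. On the support of $\nu'$ we have $(\theta-c)^2/c\le64n_0\delta^2=L$. The identity $\sum_x\pi_\theta(x)\pi_{\theta'}(x)/\pi_c(x)=e^{(\theta-c)(\theta'-c)/c}$ gives
\[
\Big(\sum_x|h_{\nu'}(x)|\Big)^2\le\sum_x\frac{h_{\nu'}(x)^2}{\pi_c(x)}=\sum_{l>10L}\frac{\big(\int(\theta-c)^l\,d\nu'\big)^2}{l!\,c^l}\le4\sum_{l>10L}\frac{L^l}{l!}\le4e^{-10L}.
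\]
So the total variation distance is at most $me^{-5L}<0.08$, a contradiction. \qed

\end{document}
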